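\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathbb X}
\newcommand{\tX}{\underline{\mathbb X}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\LEX}{\mathbf{LEX}}
\newcommand{\VCat}{\V\text{-}\Cat}
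\newcommand{\VCAT}{\V\text{-}\CAT}
\newcommand{\COC}[1]{#1\text{-}\mathbf{COC}}
\newcommand{\PsAlg}{\mathrm{PsAlg}}
\newcommand{\PhiP}{\overline\Phi}
\newcommand{\tto}{\Rightarrow}
\newcommand{\lto}{\nrightarrow}
\newcommand{\op}{^{\mathrm{op}}}

\title{Relative pseudomonadicity of free cocompletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18C15, 18D20, 18D65, 18N15}

\begin{document}

\begin{abstract}
We prove that the pseudoalgebras for the relative pseudomonad that freely cocompletes small enriched categories under a class $\Phi$ of weights are exactly the $\Phi$-cocomplete enriched categories. Arkor, Saville and Slattery established this for conical colimits in ordinary categories, and expected it to fail for enriched categories. Our result follows from a theorem about arbitrary relative pseudomonads in a virtual equipment: under a closure condition on the arities, colimits pass from the free pseudoalgebras to all pseudoalgebras. For enriched categories, it suffices to allow arities with two more objects than the diagrams in question, and one more does not suffice. For conical colimits in ordinary categories, the diagram shapes themselves suffice, with a single exception. We also answer the question of whether colax morphisms between lax-idempotent pseudoalgebras are pseudomorphisms.
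\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pseudoalgebras for a free cocompletion pseudomonad are the cocomplete categories \cite{Koc95}. The usual proof shows that the structure map $TA \to A$ is left adjoint to the unit, and so begins by applying $T$ to the carrier $A$. For the relative pseudomonads of Fiore, Gambino, Hyland and Winskel \cite{FGHW18}, this first step is unavailable. Here $T$ is defined only on certain objects, which we call \emph{arities}. In the leading example the arities are the small categories, $TX$ is the category of presheaves on $X$, and the carriers of interest are large.

\subsection*{Pseudoalgebras for free cocompletions}

Pseudoalgebras for relative pseudomonads were developed by Arkor, Saville and Slattery \cite{ASS25}. For a class $\Phi$ of small categories, they prove that the pseudoalgebras for the free cocompletion $\PhiP$ are the $\Phi$-cocomplete categories, provided that for each $D \in \Phi$ the arities include both $D$ and the category $D_\top$ obtained by adjoining a terminal object \cite[Theorem~7.14]{ASS25}. Their proof represents cocones as functors on $D_\top$. They observe that it does not evidently extend to enriched categories, and suggest that the enriched pseudoalgebras probably fail to be cocomplete in general \cite[Remark~7.20]{ASS25}.

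Arkor and McDermott have since constructed a relative pseudoadjunction from $\Phi$-cocompletions in a virtual equipment \cite[Proposition~6.34]{AM26}. They leave open the conditions under which it is relatively pseudomonadic, pointing to the same difficulty with enriched categories. In related work, Di Liberti, Tarantino and Ye study relative pseudomonads on finitely complete categories, and restrict by definition to the lax-idempotent pseudoalgebras \cite{DTY26}. Tarantino and Wrigley extend certain relative 2-monads valued in $\CAT$ to pseudomonads with the same colax algebras \cite{TW25}, in the spirit of \cite{ACU15}.

\subsection*{Relative pseudomonadicity}

We show that the expected failure does not occur. The following is a special case of Theorem~\ref{enriched}.

\begin{theorem*}
Let $\V$ be a complete and cocomplete symmetric monoidal closed category, let $\Phi$ be any class of small weights, and let $\PhiP$ be the free $\Phi$-cocompletion, viewed as a pseudomonad relative to $\VCat \hookrightarrow \VCAT$. Then $\PsAlg(\PhiP)$ is 2-equivalent to the 2-category of $\Phi$-cocomplete $\V$-categories and $\Phi$-cocontinuous $\V$-functors. Every $\V$-functor between pseudoalgebras is a lax morphism in a unique way, and every colax morphism is a pseudomorphism.
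\end{theorem*}

The same holds for enrichment in any monoidal category or bicategory over which the cocompletions exist. We proceed in four steps.

First, in Section~\ref{colimits} we prove that colimits in the free pseudoalgebras for an \emph{arbitrary} relative pseudomonad are inherited by all pseudoalgebras (Theorem~\ref{inheritance}). The hypothesis is that the diagram shape can be enlarged twice without leaving the arities: once to include the colimit, and once to include the object against which its universal property is tested.

Second, in Section~\ref{cocompletions} we deduce a sufficient condition for relative pseudomonadicity in any virtual equipment (Theorem~\ref{formal}), which addresses the question of \cite{AM26}. For enriched categories, it holds when the arities include the $\V$-categories with at most two more objects than the diagram shapes, and the number two cannot be lowered. We also identify the pseudoalgebras when the arities are the $\V$-categories with fewer than $\kappa$ objects (Corollary~\ref{kappa}), and show that the restriction to lax-idempotent pseudoalgebras in \cite{DTY26} is automatic (Corollary~\ref{pointwise}).

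Third, in Section~\ref{conical} we return to the setting of \cite[Theorem~7.14]{ASS25} and remove the hypothesis on $D_\top$. The conclusion holds for every class of arities containing $\Phi$, except when both classes consist of the empty category alone (Theorem~\ref{no-cones}).

Finally, in Section~\ref{colax} we answer the questions about colax morphisms in \cite[Remarks~5.11, 5.24 \& 7.19]{ASS25}. A colax morphism between lax-idempotent pseudoalgebras need not be a pseudomorphism. It is one if all pseudoalgebras are lax-idempotent and the base has comma objects, and neither assumption can be omitted.

\subsection*{Future directions}

The condition in Theorem~\ref{formal} is sufficient but, as Theorem~\ref{no-cones} shows, not necessary. We do not describe the pseudoalgebras for a completely arbitrary class of arities. It would also be worthwhile to verify the condition for internal and indexed categories, which we do not treat here.

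\section{Background}

\subsection{Relative pseudomonads and pseudoalgebras}

Let $\E$ be a 2-category and let $\A$ be a full sub-2-category, whose objects are the \emph{arities}. All relative pseudomonads will be relative to such an inclusion. We write $\circ$ for vertical composition of 2-cells, and use juxtaposition for composition of 1-cells and for whiskering.

A \emph{relative pseudomonad} $T$ \cite[Definition~3.1]{FGHW18} comprises a 1-cell $i_X \colon X \to TX$ for each arity $X$, functors $(-)^* \colon \E[X, TY] \to \E[TX, TY]$, and natural invertible 2-cells
\[
\mu_{g,f} \colon (g^* f)^* \tto g^* f^* \qquad \eta_f \colon f \tto f^* i_X \qquad \theta_X \colon (i_X)^* \tto 1
\]
such that each $(TY, (-)^*, \mu, \eta)$ is a pseudoalgebra in the following sense. These are the \emph{free} pseudoalgebras.

\begin{definition}[{\cite[Definition~3.1]{ASS25}}]
A \emph{pseudoalgebra} comprises an object $A \in \E$, functors $(-)^a \colon \E[X, A] \to \E[TX, A]$ for $X \in \A$, and natural invertible 2-cells $\hat a_{g,f} \colon (g^a f)^a \tto g^a f^*$ and $\tilde a_f \colon f \tto f^a i_X$, such that
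\[
\hat a_{h,g} f^* \circ \hat a_{h^a g, f} = h^a \mu_{g,f} \circ \hat a_{h, g^* f} \circ (\hat a_{h,g} f)^a
\qquad\text{and}\qquad
f^a \theta_X \circ \hat a_{f, i_X} \circ (\tilde a_f)^a = 1.
\]
\end{definition}

By \cite[Lemma~3.15]{ASS25}, every pseudoalgebra also satisfies
\begin{equation}\label{alg-unit}
\hat a_{g,f} i_X \circ \tilde a_{g^a f} = g^a \eta_f.
\end{equation}

\begin{definition}[{\cite[Definitions~3.5 \& 3.7]{ASS25}}]
A \emph{colax morphism} of pseudoalgebras comprises a 1-cell $h \colon A \to B$ and 2-cells $\overline h_f \colon h f^a \tto (hf)^b$, natural in $f \colon X \to A$, such that
\begin{align}
\overline h_g f^* \circ h \hat a_{g,f} &= \hat b_{hg,f} \circ (\overline h_g f)^b \circ \overline h_{g^a f}, \label{colax-assoc}\\
\overline h_f i_X \circ h \tilde a_f &= \tilde b_{hf}. \label{colax-unit}
\end{align}
A \emph{transformation} is a 2-cell $\alpha \colon h \tto h'$ such that $\overline{h'}_f \circ \alpha f^a = (\alpha f)^b \circ \overline h_f$. \emph{Lax morphisms} and their transformations are obtained by reversing $\overline h_f$. A \emph{pseudomorphism} is a lax or colax morphism for which every $\overline h_f$ is invertible; we identify the two notions by taking inverses.
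\end{definition}

Pseudoalgebras, pseudomorphisms and transformations form a 2-category $\PsAlg(T)$. Each $f^a \colon TX \to A$ is a pseudomorphism \cite[Corollary~3.20]{ASS25}. A pseudoalgebra is \emph{lax-idempotent} if each $\tilde a_f$ exhibits $f^a$ as the left extension of $f$ along $i_X$.

\begin{proposition}[{\cite[Theorem~5.7 \& Corollary~5.8]{ASS25}}]\label{unique-lax}
Let $A$ and $B$ be pseudoalgebras, with $B$ lax-idempotent. Every 1-cell $A \to B$ has a unique lax morphism structure, and every 2-cell between such lax morphisms is a transformation.
\end{proposition}

\subsection{Weighted colimits}

Let $\X$ be a virtual equipment \cite{CS10}, and let $\tX$ be its 2-category of tight-cells. The example to keep in mind has $\V$-categories as objects, $\V$-functors as tight-cells, and $\V$-distributors as loose-cells, where $\V$ is a monoidal category or a bicategory \cite{AM24,AM26}. In this case $\tX = \VCAT$.

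Tight-cells $f \colon D \to A$ and $z \colon W \to A$ determine a loose-cell $A(f,z) \colon W \lto D$. Each tight-cell $h \colon A \to B$ has an \emph{action} $A(f,z) \tto B(hf,hz)$. We write $[\vec q\,; r]$ for the collection of globular 2-cells from a possibly empty chain $\vec q$ of loose-cells to a loose-cell $r$.

A \emph{weight} is a loose-cell $p \colon Y \lto D$; we call $D$ its \emph{shape}. A \emph{cocone} under $f \colon D \to A$ with nadir $c \colon Y \to A$ is a 2-cell $\gamma \colon p \tto A(f,c)$. It has an image $h\gamma$ under each tight-cell $h \colon A \to B$, and a composite $\beta \circ \gamma \circ \alpha$ with 2-cells $\alpha \colon f' \tto f$ and $\beta \colon c \tto c'$. For each $\rho \colon h \tto h'$ we have the interchange law $\rho c \circ h\gamma = h'\gamma \circ \rho f$.

\begin{definition}
A cocone $\gamma \colon p \tto A(f,c)$ is \emph{colimiting at $z \colon W \to A$} if composition with $\gamma$ is a bijection
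\[
R_\gamma \colon [\vec q\,; A(c,z)] \longrightarrow [p, \vec q\,; A(f,z)]
\]
for every chain $\vec q$ from $W$ to $Y$. It is \emph{colimiting} if it is colimiting at every $z$.
\end{definition}

This is the notion of colimit in \cite[\S3]{AM24}. Suppose that $\V$ is a \emph{cosmos}, that is, a complete and cocomplete symmetric monoidal closed category, that $p$ is a presheaf on a small $\V$-category, and that $z$ is an object of $A$. Then the condition says that $A(c,z) \to [D\op, \V](p, A(f,z))$ is invertible, as in \cite{Kel82}.

We use two facts without comment. First, being colimiting at $z$ is invariant under isomorphism of $f$, $c$ and $z$. In particular, if $h \cong h'$, then $h\gamma$ is colimiting at $hz$ if and only if $h'\gamma$ is colimiting at $h'z$. Second, if $\gamma$ is colimiting, then every cocone under $f$ has the form $\delta \circ \gamma$ for a unique 2-cell $\delta$, and is colimiting if and only if $\delta$ is invertible.

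\subsection{Free cocompletions}

For a class $\Phi$ of weights, let $\COC\Phi$ be the locally full sub-2-category of $\tX$ comprising the $\Phi$-cocomplete objects and the $\Phi$-cocontinuous tight-cells. Equipping the objects with chosen colimits, as in \cite{ASS25}, gives a 2-equivalent 2-category. We need only the following two-dimensional part of the universal property of a cocompletion.

\begin{definition}\label{cocompletion}
A \emph{$\Phi$-cocompletion} of $X$ is a tight-cell $i_X \colon X \to \PhiP X$ into a $\Phi$-cocomplete object such that, for every $\Phi$-cocomplete $A$,
\begin{enumerate}
\item each $f \colon X \to A$ is isomorphic to $g i_X$ for some $\Phi$-cocontinuous $g$;
\item each $\Phi$-cocontinuous $g \colon \PhiP X \to A$ is the left extension of $g i_X$ along $i_X$, as exhibited by the identity 2-cell.
\end{enumerate}
\end{definition}

When $\V$ is a cosmos and $\Phi$ is a class of presheaves on small $\V$-categories, the closure of the representables under $\Phi$-colimits is a $\Phi$-cocompletion \cite[Theorem~5.35]{Kel82}. For the construction of cocompletions over a locally complete and locally cocomplete bicategory with right lifts, see \cite{AM26}.

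Suppose that $\E = \tX$ and that every arity has a $\Phi$-cocompletion. The cocompletions then form a left relative pseudoadjoint to $\COC\Phi \to \E$. This induces a relative pseudomonad $\PhiP_\A$, in which $f^*$ is the $\Phi$-cocontinuous extension of $f$ \cite[Theorem~3.8]{FGHW18}. There is a comparison $\COC\Phi \to \PsAlg(\PhiP_\A)$ commuting with the forgetful 2-functors to $\E$ \cite[Theorem~6.10]{ASS25}. We say that $\COC\Phi$ is \emph{pseudomonadic relative to $\A$} if the comparison is a biequivalence.

\section{Colimits in pseudoalgebras}\label{colimits}

In this section we show how colimits pass from free pseudoalgebras to arbitrary ones. As in \cite[Lemma~7.8]{ASS25}, the candidate for the colimit of $f$ is the value of $f^a$ at an object of $TD$. We begin with an example showing that, for enriched categories, the arities $D$ and $D_\top$ cannot establish its universal property.

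\begin{example}\label{one-is-not-enough}
Let $\V = \Cat$, and let $\Phi$ consist of the presheaf on the empty 2-category. A $\Phi$-colimit is then an object from which every hom-category is terminal. Let the arities be the 2-categories with at most one object; these include $D$ and $D_\top$.

The locally discrete 2-category $B = \{0 \to 1\}$ is $\Phi$-cocomplete, and hence is a pseudoalgebra. Form $A$ from $B$ by replacing the hom-category $B(0,1)$ with the group $\mathbb Z/2$, viewed as a category with one object. The inclusion $m \colon B \to A$ is bijective on objects and on 1-cells, and both $A(0,0)$ and $A(1,1)$ are terminal. Hence $m$ induces an isomorphism $\E[X,B] \to \E[X,A]$ for every arity $X$. Define
\[
(mf)^a = m f^b \qquad \hat a_{mg,f} = m \hat b_{g,f} \qquad \tilde a_{mf} = m \tilde b_f.
\]
Each pseudoalgebra axiom for $A$ is the image under $m$ of an axiom for $B$. So $A$ is a pseudoalgebra, although it is not $\Phi$-cocomplete.
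\end{example}

To detect the defect in $A(0,1)$, an arity must contain both the candidate colimit and the object against which it is tested. We now make this requirement precise.

For the rest of the section, $T$ is any relative pseudomonad on $\A \subseteq \E$, and $\E$ is equipped with a 2-functor to $\tX$, which we suppress from the notation. Cocones are taken in $\X$, and their nadirs need not come from $\E$. Except in Corollary~\ref{pointwise}, this 2-functor will be the identity.

\begin{definition}
A class of objects of $\X$ is a class of \emph{probes} if every cocone that is colimiting at all tight-cells with domain in the class is colimiting.
\end{definition}

The class of all objects is always a class of probes. We fix one such class.

\begin{definition}\label{extensible}
A \emph{joint factorisation} of a 1-cell $g \colon C \to A$ in $\E$ and a tight-cell $z \colon W \to A$ comprises 1-cells $j \colon C \to Z$ and $k \colon Z \to A$ in $\E$ and a tight-cell $e \colon W \to Z$, such that $g = kj$, $z = ke$, and the action $Z(j,e) \tto A(g,z)$ of $k$ is invertible.

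Every arity is \emph{$0$-extensible}. An arity $C$ is \emph{$(n+1)$-extensible} if every such pair $(g,z)$ in which $W$ is a probe has a joint factorisation in which $Z$ is an $n$-extensible arity.
\end{definition}

The condition on the action holds whenever $k$ is fully faithful. Note that extensibility does not depend on $T$. The following lemma will supply the universal property.

\begin{lemma}\label{retract}
Let $\gamma \colon p \tto Z(u,v)$ be a cocone, and let $e \colon W \to Z$, $x \colon Z \to M$ and $y \colon M \to A$ be tight-cells. Suppose that
\begin{enumerate}
\item $x\gamma = \delta \circ \sigma$, where $\sigma$ is colimiting and $y\delta$ is invertible;
\item the actions of $yx$ on $Z(u,e)$ and on $Z(v,e)$ are invertible.
\end{enumerate}
Then $yx\gamma$ is colimiting at $yxe$.
\end{lemma}

\begin{proof}
Let $s$ be the nadir of $\sigma$, so that $\delta \colon s \tto xv$. For each chain $\vec q$, consider the following diagram.
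\[\begin{tikzcd}
{[\vec q\,; Z(v,e)]} \arrow[r] \arrow[d, "R_\gamma"'] & {[\vec q\,; M(s,xe)]} \arrow[r] \arrow[d, "R_\sigma"] & {[\vec q\,; A(ys,yxe)]} \arrow[d, "R_{y\sigma}"] \\
{[p,\vec q\,; Z(u,e)]} \arrow[r] & {[p,\vec q\,; M(xu,xe)]} \arrow[r] & {[p,\vec q\,; A(yxu,yxe)]}
\end{tikzcd}\]
The top left arrow is the action of $x$ followed by precomposition with $\delta$. The other horizontal arrows are the actions of $x$ and $y$. The left square commutes because $x\gamma = \delta \circ \sigma$, and the right square because actions preserve composition.

The composite of the bottom row is the action of $yx$. The composite of the top row is the action of $yx$ followed by precomposition with $y\delta$. Both are bijections by hypothesis. Thus $R_{y\sigma}$ is a retract of the bijection $R_\sigma$, and is itself a bijection. So $y\sigma$ is colimiting at $yxe$, and hence so is $yx\gamma = y\delta \circ y\sigma$.
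\end{proof}

\begin{theorem}\label{inheritance}
Let $p \colon Y \lto D$ be a weight, where $Y$ is a probe and $D$ is a 2-extensible arity. Let $\lambda \colon p \tto TD(i_D, t)$ be a cocone such that $f^*\lambda$ is colimiting for every arity $X$ and every $f \colon D \to TX$ in $\E$. Then, for every pseudoalgebra $A$ and every $f \colon D \to A$ in $\E$:
\begin{enumerate}
\item the cocone $f^a\lambda$ is colimiting;
\item for every colax morphism $h \colon A \to B$, the 2-cell $\overline h_f t$ is invertible, and $h f^a \lambda$ is colimiting.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct a 2-cell $\delta$ in a free pseudoalgebra. It is a local substitute for the 2-cell $Ti \tto iT$ of a lax-idempotent pseudomonad \cite{Koc95}.

The cocone $\lambda$ is colimiting, because $(i_D)^* \cong 1$. Choose a joint factorisation of $(i_D, t)$ through a 1-extensible arity $C$, say $i_D = mu$ and $t = mv$ with $m \colon C \to TD$. The action $C(u,v) \tto TD(i_D,t)$ is invertible, so $\lambda = m\gamma$ for a cocone $\gamma \colon p \tto C(u,v)$. Put
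\[
\ell = i_C u \colon D \to TC \qquad\text{and}\qquad \sigma = \ell^*\lambda \circ \eta_\ell.
\]
Then $\sigma$ is a colimiting cocone under $\ell$. Moreover, $r^*\sigma$ is colimiting for every $r \colon C \to TX$, because $r^*\ell^* \cong (r^*\ell)^*$. Let $\delta \colon \ell^* t \tto i_C v$ be the unique 2-cell such that
\[
i_C\gamma = \delta \circ \sigma.
\]
We have $m^* i_C \gamma = m^*\delta \circ m^*\sigma$. Here $m^*\sigma$ is colimiting, and so is $m^* i_C \gamma$, because $m^* i_C \cong m$ and $m\gamma = \lambda$. Therefore $m^*\delta$ is invertible. Now put $g = f^a m \colon C \to A$. Since $g^a \cong f^a m^*$, we conclude that
\begin{equation}\label{key}
g^a\delta \text{ is invertible.}
\end{equation}

(1) Let $z \colon W \to A$ be a tight-cell whose domain is a probe. Choose a joint factorisation $g = kj$, $z = ke$ through an arity $Z$. We apply Lemma~\ref{retract} to the cocone $j\gamma$, with $x = i_Z$ and $y = k^a$.

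Write $n = (i_Z j)^* \colon TC \to TZ$ and $\eta = \eta_{i_Z j} \colon i_Z j \tto n i_C$. By the interchange law,
\[
i_Z j\gamma = (\eta^{-1} v \circ n\delta) \circ (n\sigma \circ \eta u),
\]
and $n\sigma \circ \eta u$ is colimiting. We have
\[
k^a n \cong (k^a i_Z j)^a \cong (kj)^a = g^a,
\]
so $k^a n\delta$ is invertible by \eqref{key}. This verifies the first hypothesis of the lemma. The action of $k$ on $Z(j,e)$ is invertible, and hence so are its restrictions to $Z(ju,e)$ and $Z(jv,e)$. Since $k^a i_Z \cong k$, this verifies the second hypothesis.

Thus $k^a i_Z j\gamma$ is colimiting at $k^a i_Z e$. Using $k^a i_Z \cong k$ once more, we find that $kj\gamma = f^a m\gamma = f^a\lambda$ is colimiting at $ke = z$. As $z$ was arbitrary, $f^a\lambda$ is colimiting.

(2) The interchange law for $\overline h_g$ and $\delta$ gives
\[
(hg)^b\delta \circ \overline h_g \ell^* t = \overline h_g i_C v \circ h g^a \delta.
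\]
The right-hand side is invertible by \eqref{colax-unit} and \eqref{key}, so $\overline h_g \ell^* t$ is split monic. By \eqref{colax-assoc},
\[
\overline h_g \ell^* \circ h\hat a_{g,\ell} = \hat b_{hg,\ell} \circ (\overline h_g \ell)^b \circ \overline h_{g^a\ell},
\]
and $\overline h_g\ell = \overline h_g i_C u$ is invertible by \eqref{colax-unit}. Hence $\overline h_{g^a\ell}\, t$ is split monic. Since $g^a\ell \cong gu = f^a i_D \cong f$, naturality of $\overline h$ shows that $\overline h_f t$ is split monic.

On the other hand, consider the cocone
\[
\rho = \overline h_f t \circ h f^a\lambda = (hf)^b\lambda \circ \overline h_f i_D.
\]
It is colimiting, by (1) applied to $B$ and by \eqref{colax-unit}. So $h f^a\lambda = \kappa \circ \rho$ for some 2-cell $\kappa$. Then $\overline h_f t \circ \kappa \circ \rho = \rho$, whence $\overline h_f t \circ \kappa = 1$. Thus $\overline h_f t$ is also split epic, and so is invertible. It follows that $h f^a \lambda$ is colimiting.
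\end{proof}

\begin{corollary}\label{inheritance-corollary}
Suppose that $\E = \tX$, and let $p \colon Y \lto D$ be a weight, where $Y$ is a probe and $D$ is a 2-extensible arity. The following are equivalent.
\begin{enumerate}
\item Every free pseudoalgebra has $p$-colimits, and every $f^*$ preserves them.
\item Every pseudoalgebra has $p$-colimits, and every colax morphism preserves them.
\end{enumerate}
\end{corollary}

\begin{proof}
Assuming (1), apply Theorem~\ref{inheritance} to a colimiting cocone $\lambda$ under $i_D$. Then $f^a\lambda \circ \tilde a_f$ is a colimit of $f$, and it is preserved by every colax morphism. The converse holds because each $f^*$ is a pseudomorphism.
\end{proof}

\section{Pseudoalgebras for free cocompletions}\label{cocompletions}

We now apply the previous section to free cocompletions. We prove the formal theorem first, and then verify its hypothesis for enriched categories.

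\subsection{Cocompletions in a virtual equipment}

Let $\E = \tX$, let $\Phi$ be a class of weights, and suppose that every arity has a $\Phi$-cocompletion. The next proposition isolates the argument by which \cite[Theorem~7.14]{ASS25} is deduced from \cite[Proposition~7.12]{ASS25}.

\begin{proposition}\label{recognition}
$\COC\Phi$ is pseudomonadic relative to $\A$ if and only if every $\PhiP_\A$-pseudoalgebra is $\Phi$-cocomplete and every pseudomorphism is $\Phi$-cocontinuous. In this case:
\begin{enumerate}
\item every pseudoalgebra is lax-idempotent;
\item a lax or colax morphism is a pseudomorphism if and only if it is $\Phi$-cocontinuous;
\item the forgetful 2-functor $\PsAlg(\PhiP_\A) \to \COC\Phi$ is surjective on objects and an isomorphism on hom-categories.
\end{enumerate}
\end{proposition}

\begin{proof}
The condition is necessary, because cocompleteness and cocontinuity are invariant under equivalence. Suppose that it holds. Each $f^a$ is a pseudomorphism, and so is $\Phi$-cocontinuous. Since $\tilde a_f$ is invertible, Definition~\ref{cocompletion}(2) gives (1).

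Let $h$ be a $\Phi$-cocontinuous lax or colax morphism. Then $\overline h_f$ is a 2-cell between $\Phi$-cocontinuous tight-cells on $\PhiP X$, and $\overline h_f i_X$ is invertible by the unit law. By Definition~\ref{cocompletion}(2), $\overline h_f$ is invertible. This gives (2).

By (1), (2) and Proposition~\ref{unique-lax}, the forgetful 2-functor is an isomorphism on hom-categories. The comparison is a section of it. This gives (3), and shows that the comparison is a 2-equivalence.
\end{proof}

\begin{theorem}\label{formal}
Suppose that, for every weight $p \colon Y \lto D$ in $\Phi$, the object $Y$ is a probe and $D$ is a 2-extensible arity. Then $\COC\Phi$ is pseudomonadic relative to $\A$, and the comparison is a 2-equivalence. Every pseudoalgebra is lax-idempotent, every tight-cell between pseudoalgebras is a lax morphism in a unique way, and every colax morphism is a pseudomorphism.
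\end{theorem}

\begin{proof}
The free pseudoalgebras are $\Phi$-cocomplete and each $f^*$ is $\Phi$-cocontinuous. By Corollary~\ref{inheritance-corollary}, every pseudoalgebra is $\Phi$-cocomplete and every colax morphism is $\Phi$-cocontinuous. Now apply Propositions~\ref{recognition} and~\ref{unique-lax}.
\end{proof}

If every object is an arity, we may take $Z = A$ in Definition~\ref{extensible} and let every object be a probe. The theorem therefore includes the non-relative case.

\subsection{Cocompletions of enriched categories}

Let $\V$ be a monoidal category or a bicategory. A \emph{unit} $\V$-category has one object, whose hom is the monoidal unit (or, for a bicategory, an identity 1-cell). A $\V$-functor from a unit $\V$-category to $A$ amounts to an object of $A$. A \emph{small weight} is a distributor from a unit $\V$-category to a small $\V$-category $D$, that is, a presheaf on $D$. We write $|D|$ for the cardinality of the set of objects of $D$.

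\begin{lemma}\label{probes}
The unit $\V$-categories form a class of probes.
\end{lemma}

\begin{proof}
Let $\gamma \colon p \tto A(f,c)$ be colimiting at every object of $A$, and let $z \colon W \to A$ be a $\V$-functor. An empty chain may be replaced by a loose identity, so it suffices to consider a non-empty chain $\vec q$. For $w \in W$, let $\vec q_w$ be obtained from $\vec q$ by restricting its last member along $w$.

A 2-cell $\vec q \tto A(c,z)$ is a family of 2-cells $\psi_w \colon \vec q_w \tto A(c,zw)$ subject to one condition for each pair $w, w' \in W$: the two 2-cells
\[
\vec q_w, W(w,w') \tto A(c,zw')
\]
obtained from $\psi_w$ and $\psi_{w'}$ by the right actions of $W$ must be equal. The 2-cells $p, \vec q \tto A(f,z)$ have the same description. Composition with $\gamma$ commutes with the right actions. It is a bijection on families because $\gamma$ is colimiting at each $zw$, and it preserves and reflects each condition because $\gamma$ is colimiting at each $zw'$.
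\end{proof}

\begin{theorem}\label{enriched}
Let $\Phi$ be a class of small weights, and let $\A$ be a class of $\V$-categories that have $\Phi$-cocompletions. Suppose that, for each shape $D$ of a weight in $\Phi$, the class $\A$ contains every $\V$-category with at most $|D|+2$ objects. Then the comparison
\[
\COC\Phi \longrightarrow \PsAlg(\PhiP_\A)
\]
is a 2-equivalence, and all the conclusions of Theorem~\ref{formal} hold. In particular, this is so when $\V$ is a cosmos and $\A = \VCat$. The statement becomes false if $|D|+2$ is replaced by $|D|+1$.
\end{theorem}

\begin{proof}
Take the unit $\V$-categories as probes. Let $g \colon C \to A$ be a $\V$-functor and let $z \in A$. Let $Z$ have the objects of $C$ together with one new object $e$. Define $k$ on objects by $kx = gx$ for $x \in C$ and $ke = z$. Put $Z(x,x') = A(kx,kx')$, with extents, identities and composition inherited from $A$. Then $k \colon Z \to A$ is fully faithful, and $g = kj$, where $j$ is the inclusion on objects and acts as $g$ on homs.

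This is a joint factorisation of $(g,z)$ with $|Z| = |C|+1$. Hence every $\V$-category with at most $|D|+1$ objects is 1-extensible, and $D$ is 2-extensible. Theorem~\ref{formal} now applies. The last assertion is Example~\ref{one-is-not-enough}.
\end{proof}

Taking $\Phi$ to be all small weights, we see that the pseudoalgebras for the enriched presheaf construction over a cosmos are the cocomplete $\V$-categories. We can also say exactly what happens when the arities are bounded in size and the shapes are not.

\begin{corollary}\label{kappa}
Let $\V$ be a cosmos, let $\Phi$ be a class of small weights, and let $\A$ comprise the $\V$-categories with fewer than $\kappa$ objects, for an infinite cardinal $\kappa$. Let $\Psi$ be the class of presheaves that belong to $\PhiP X$ for some $X \in \A$. Then $\PsAlg(\PhiP_\A)$ is 2-equivalent to $\COC\Psi$ over $\VCAT$. Consequently, $\COC\Phi$ is pseudomonadic relative to $\A$ if and only if $\COC\Phi = \COC\Psi$.
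\end{corollary}

\begin{proof}
By \cite{AK88}, a $\Phi$-cocomplete $\V$-category has colimits weighted by every presheaf in $\PhiP X$, and $\Phi$-cocontinuous $\V$-functors preserve them. So $\PhiP X$ is closed in $[X\op,\V]$ under $\Psi$-colimits. For $X \in \A$, each object of $\PhiP X$ is a $\Psi$-colimit of representables, weighted by itself. Hence $\overline\Psi X = \PhiP X$. In both cases $f^*$ is the left extension of $f$ along $i_X$, so we may take $\overline\Psi_\A = \PhiP_\A$. Theorem~\ref{enriched} applies to $\Psi$, and the last assertion follows from Proposition~\ref{recognition}.
\end{proof}

\begin{example}
Restrict the ordinary presheaf construction to categories with finitely many objects. Its pseudoalgebras are then the categories with finite colimits and small copowers, since these generate precisely the weighted colimits whose shapes have finitely many objects.
\end{example}

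\subsection{Pointwise extensions}

A relative pseudomonad whose free pseudoalgebras are lax-idempotent may have other pseudoalgebras that are not \cite[Example~5.5]{ASS25}. For the usual choices of arities, this cannot happen if the extensions are pointwise. Let $\Lex \hookrightarrow \LEX$ be the inclusion of small into locally small finitely complete categories, with finitely continuous functors and all natural transformations.

\begin{corollary}\label{pointwise}
Let $T$ be a pseudomonad relative to $\VCat \hookrightarrow \VCAT$ or to $\Lex \hookrightarrow \LEX$. Suppose that each $\eta_f$ exhibits $f^*$ as a pointwise left extension, in $\VCAT$ or in $\CAT$ respectively. Then the same is true of each $\tilde a_f$, for every pseudoalgebra $A$. Hence every pseudoalgebra is lax-idempotent. Furthermore, every colax morphism is a pseudomorphism.
\end{corollary}

\begin{proof}
Every arity is $n$-extensible for all $n$. For $\VCat$, this follows from the construction in the proof of Theorem~\ref{enriched}. For $\Lex$, use the forgetful 2-functor $\LEX \to \CAT$, and let $Z$ be a small full subcategory of $A$ that contains $z$ and the image of $g$ and is closed under a choice of finite limits.

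For an object $t \in TD$, let $\lambda_t$ be the identity of the weight $TD(i_D,t)$, viewed as a cocone under $i_D$. The hypothesis says that $f^*\lambda_t$ is colimiting for all $f$ and $t$. By Theorem~\ref{inheritance}, each $f^a\lambda_t$ is colimiting, so that $\tilde a_f$ exhibits a pointwise left extension. Since $\LEX \to \CAT$ is locally fully faithful, in the second case this is also a left extension in $\LEX$. The same theorem shows that every component $\overline h_f t$ of a colax morphism is invertible.
\end{proof}

The doctrines of \cite{DTY26} satisfy this hypothesis \cite[Proposition~1.2.9]{DTY26}. Their algebras, defined there to be the lax-idempotent pseudoalgebras, are therefore all of the pseudoalgebras.

\section{Conical colimits}\label{conical}

In this section $\E = \CAT$, and the arities are small categories. A conical cocone is a natural transformation into a constant functor, and the extension operator acts on natural transformations. We use this to dispense with enlarging the shape. The argument constructs a left adjoint to the diagonal $\Delta$. One triangle law holds by construction, and the idempotent that obstructs the other (cf.\ \cite[Exercise~IV.1.4]{Mac98}) is then computed in a free pseudoalgebra.

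\begin{proposition}\label{conical-inheritance}
Let $T$ be a relative pseudomonad with at least one non-empty arity, and let $D$ be an arity. Suppose that every free pseudoalgebra has colimits of shape $D$, and that every $f^*$ preserves them. Then every pseudoalgebra has colimits of shape $D$, and every colax morphism preserves them.
\end{proposition}

\begin{proof}
Let $\lambda \colon i_D \tto \Delta t$ be a colimit in $TD$. For a pseudoalgebra $A$, define a functor $L \colon [D,A] \to A$ and a natural transformation $\nu \colon 1 \tto \Delta L$ by
\[
Lf = f^a t \qquad\text{and}\qquad \nu_f = f^a\lambda \circ \tilde a_f.
\]
We use the same letters for all pseudoalgebras. In a free pseudoalgebra, every $\nu_f$ is colimiting.

\emph{The counit.} Fix an arity $N$ and an object $o \in N$. Let $u \colon D \to N$ be constant at $o$, and let $\ell = i_N u$, which is constant at $i_N o$. Let $\pi \colon \ell^* t \to i_N o$ be the unique morphism such that $\Delta\pi \circ \nu_\ell = 1_\ell$. Given $x \in A$, let $g \colon N \to A$ be constant at $x$, so that $gu = \Delta x$. Define
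\[
\varepsilon_x = \Big( L(gu) \xrightarrow{L(\tilde a_g u)} L(g^a\ell) \xrightarrow{\hat a_{g,\ell} t} g^a\ell^* t \xrightarrow{g^a\pi} g^a i_N o \xrightarrow{(\tilde a_g o)^{-1}} x \Big).
\]
This is natural in $x$. By naturality of $\nu$, we have $\Delta L(\tilde a_g u) \circ \nu_{gu} = \nu_{g^a\ell} \circ \tilde a_g u$. By the interchange law and \eqref{alg-unit}, we have $\Delta(\hat a_{g,\ell} t) \circ \nu_{g^a\ell} = g^a\nu_\ell$. Together with the definition of $\pi$, these give the triangle law
\begin{equation}\label{triangle}
\Delta\varepsilon_x \circ \nu_{\Delta x} = 1.
\end{equation}
It remains to show that $\omega_f = \varepsilon_{Lf} \circ L\nu_f \colon Lf \to Lf$ is the identity. This morphism is natural in $f$. By naturality of $\nu$ and \eqref{triangle}, we have $\Delta\omega_f \circ \nu_f = \nu_f$. So $\omega_f = 1$ in every free pseudoalgebra.

\emph{Compatibility with colax morphisms.} Let $h \colon A \to B$ be a colax morphism, and put $\chi_f = \overline h_f t \colon hLf \to L(hf)$. This is natural in $f$. We claim that
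\begin{equation}\label{compatibility}
\Delta\chi_f \circ h\nu_f = \nu_{hf} \qquad\text{and}\qquad \varepsilon_{hx} \circ \chi_{\Delta x} = h\varepsilon_x.
\end{equation}
The first equation follows from the interchange law and \eqref{colax-unit}. For the second, note that $hg$ is constant at $hx$, and that $\tilde b_{hg} u = \overline h_g\ell \circ h\tilde a_g u$ by \eqref{colax-unit}. Then
\begin{align*}
\varepsilon_{hx} \circ \chi_{gu}
&= (\tilde b_{hg} o)^{-1} \circ (hg)^b\pi \circ \hat b_{hg,\ell} t \circ L(\overline h_g\ell) \circ \chi_{g^a\ell} \circ hL(\tilde a_g u) \\
&= (\tilde b_{hg} o)^{-1} \circ (hg)^b\pi \circ \overline h_g\ell^* t \circ h\hat a_{g,\ell} t \circ hL(\tilde a_g u) \\
&= (\tilde b_{hg} o)^{-1} \circ \overline h_g i_N o \circ hg^a\pi \circ h\hat a_{g,\ell} t \circ hL(\tilde a_g u) \\
&= h\varepsilon_x,
\end{align*}
using in turn the naturality of $\chi$, equation \eqref{colax-assoc}, the interchange law, and equation \eqref{colax-unit}.

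Now put $\kappa_f = \varepsilon_{hLf} \circ L(h\nu_f) \colon L(hf) \to hLf$. By \eqref{compatibility} and the naturality of $\chi$ and $\varepsilon$,
\begin{equation}\label{two-composites}
\begin{aligned}
\kappa_f \circ \chi_f &= \varepsilon_{hLf} \circ \chi_{\Delta Lf} \circ hL\nu_f = h\omega_f, \\
\chi_f \circ \kappa_f &= \varepsilon_{L(hf)} \circ L(\Delta\chi_f \circ h\nu_f) = \omega_{hf}.
\end{aligned}
\end{equation}

\emph{Conclusion.} Given $f \colon D \to A$, apply \eqref{two-composites} to the pseudomorphism $f^a \colon TD \to A$ and the diagram $i_D$. Here $\chi_{i_D}$ is invertible and $\omega_{i_D} = 1$, so $\kappa_{i_D} = \chi_{i_D}^{-1}$, and hence $\omega_{f^a i_D} = 1$. Since $f \cong f^a i_D$, we obtain $\omega_f = 1$. Thus $L \dashv \Delta$ with unit $\nu$, and $A$ has colimits of shape $D$.

For an arbitrary colax morphism $h$, \eqref{two-composites} now shows that $\chi_f$ is invertible. So $h\nu_f$ is colimiting by \eqref{compatibility}.
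\end{proof}

\begin{theorem}\label{no-cones}
Let $\Phi \subseteq \A$ be classes of small categories. Then $\COC\Phi$ is pseudomonadic relative to $\A$, unless $\Phi$ and $\A$ both consist of the empty category alone, in which case it is not. Outside this case, all the conclusions of Theorem~\ref{formal} hold.
\end{theorem}

\begin{proof}
If $\A$ contains a non-empty category, apply Propositions~\ref{conical-inheritance}, \ref{recognition} and~\ref{unique-lax}. If $\Phi$ is empty, the condition in Proposition~\ref{recognition} is vacuous.

In the remaining case $\Phi = \A = \{0\}$, and $\PhiP 0$ is the terminal category. Since $[0,A]$ is terminal, an extension operator on $A$ is simply an object of $A$. Any object, together with identity structural 2-cells, defines a pseudoalgebra. So there are pseudoalgebras without an initial object.
\end{proof}

The restriction to conical colimits is needed even for ordinary categories.

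\begin{example}
Let $\A = \{1\}$, and let $\Phi$ comprise all presheaves on $1$, so that $\Phi$-colimits are copowers and $\PhiP 1 = \Set$. For any category $A$ and any $f \colon 1 \to A$, let $f^a \colon \Set \to A$ be constant at $f$. With identity structural 2-cells, this is a pseudoalgebra, because whiskering any 2-cell with a constant functor gives an identity. So $\A$ contains the shape of every weight in $\Phi$, but the pseudoalgebras need not have copowers.
\end{example}

\section{Colax morphisms}\label{colax}

For a lax-idempotent non-relative pseudomonad, every colax morphism is a pseudomorphism, and every 2-cell between colax morphisms is a transformation (\cite[Lemma~6.5 \& Corollary~6.6]{KL97}, \cite[Corollary~5.23]{ASS25}). Remarks~5.24 and~5.11 of \cite{ASS25} ask whether these statements hold for lax-idempotent pseudoalgebras for a relative pseudomonad. We have seen positive answers for cocompletions. In general, both statements fail.

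\begin{example}\label{colax-counterexample}
Take $\E = \CAT$ and $\Phi = \A = \{0\}$, as in the exceptional case of Theorem~\ref{no-cones}. A pseudoalgebra $(A,a)$ is lax-idempotent exactly when the chosen object $a$ is initial. A colax structure on $h \colon (A,a) \to (B,b)$ is an arbitrary morphism $ha \to b$, since \eqref{colax-assoc} and \eqref{colax-unit} hold trivially.

Let $A = 1$, let $B$ be the category of commutative rings with $b = \mathbb Z$, and let $h$ pick out $\mathbb Z[x]$. Both pseudoalgebras are lax-idempotent. Evaluation at $0$ and at $1$ give two non-invertible colax structures on $h$, and the identity 2-cell is not a transformation between them.
\end{example}

In this example, some other pseudoalgebras are not lax-idempotent. The next theorem shows that this is unavoidable in $\CAT$. The lifting of comma objects in its proof is standard for 2-monads \cite{Lac05}, and limits of arrows are used to study lax-idempotence in \cite{Bou14,Bou25}.

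\begin{theorem}\label{comma}
Suppose that $\E$ has comma objects and that every $T$-pseudoalgebra is lax-idempotent. Then every colax morphism is a pseudomorphism, and every 2-cell between colax morphisms is a transformation.
\end{theorem}

\begin{proof}
Let $h \colon A \to B$ be a colax morphism, and let $C = h \downarrow B$. A 1-cell into $C$ is a triple $(f,g,\phi \colon hf \tto g)$. A 2-cell $(f,g,\phi) \tto (f',g',\phi')$ is a pair $(\alpha,\beta)$ such that $\phi' \circ h\alpha = \beta \circ \phi$. Define
\[
(f,g,\phi)^c = (f^a, g^b, \phi^b \circ \overline h_f), \quad (\alpha,\beta)^c = (\alpha^a,\beta^b), \quad \tilde c = (\tilde a, \tilde b), \quad \hat c = (\hat a, \hat b).
\]
The pair $(\alpha,\beta)^c$ is a 2-cell by naturality of $\overline h$. The pair $\tilde c$ is a 2-cell by \eqref{colax-unit} and naturality of $\tilde b$, and $\hat c$ is a 2-cell by \eqref{colax-assoc} and naturality of $\hat b$. The axioms hold componentwise. So $C$ is a pseudoalgebra, and is lax-idempotent by assumption.

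Given $f \colon X \to A$, consider $F = (f,hf,1) \colon X \to C$ and $G = (f^a,hf^a,1) \colon TX \to C$. The 2-cell $(\tilde a_f, h\tilde a_f) \colon F \tto G i_X$ induces a 2-cell
\[
(\alpha,\kappa) \colon F^c = (f^a,(hf)^b,\overline h_f) \tto G
\]
such that $\alpha i_X \circ \tilde a_f = \tilde a_f$ and $\kappa i_X \circ \tilde b_{hf} = h\tilde a_f$. Since $A$ is lax-idempotent, $\alpha = 1$. The condition for $(\alpha,\kappa)$ to be a 2-cell then reads $\kappa \circ \overline h_f = 1$. By \eqref{colax-unit}, we also have $(\overline h_f \circ \kappa) i_X \circ \tilde b_{hf} = \tilde b_{hf}$. Since $B$ is lax-idempotent, $\overline h_f \circ \kappa = 1$.

Thus $\overline h_f$ is invertible. The second assertion follows by applying Proposition~\ref{unique-lax} to the inverse lax structures.
\end{proof}

Finally, the assumption on comma objects cannot be omitted either.

\begin{example}
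Let $\E$ have three objects $S$, $R$ and $B$. The hom-categories $\E[S,S]$, $\E[S,B]$ and $\E[B,B]$ are terminal. The hom-categories $\E[R,R] = \{1,e\}$ and $\E[S,R] = \{i,ei\}$ are discrete, with $ee = e$. The hom-category $\E[R,B]$ is the category of commutative rings, on which precomposition with $e$ is constant at $\mathbb Z$. All other hom-categories are empty. Let $S$ be the only arity. Setting $TS = R$, $i^* = 1$ and $(ei)^* = e$ defines a relative pseudomonad with unit $i$ and identity structural 2-cells.

Every pseudoalgebra is lax-idempotent. Indeed, $S$ has no pseudoalgebra structure, because $\E[R,S]$ is empty. Any structure on $R$ is lax-idempotent, because precomposition with $i$ is an isomorphism $\E[R,R] \to \E[S,R]$. For a structure on $B$, write $g$ for the unique 1-cell $S \to B$. Then $\hat b_{g,ei}$ is an isomorphism $g^b \cong g^b e = \mathbb Z$. So $g^b$ is initial in $\E[R,B]$, and is therefore the left extension of $g$ along $i$.

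The choice $g^b = \mathbb Z$, with identity structural 2-cells, makes $B$ a pseudoalgebra. Let $h = \mathbb Z[x] \colon R \to B$, let $\overline h_{ei} = 1_{\mathbb Z}$, and let $\overline h_i \colon \mathbb Z[x] \to \mathbb Z$ be any homomorphism. Equation \eqref{colax-unit} is trivial. Equation \eqref{colax-assoc} reads $\overline h_k f^* = \overline h_{k^* f}$ for $k, f \colon S \to R$. It is trivial when $f = i$, and both sides equal $1_{\mathbb Z}$ when $f = ei$. As in Example~\ref{colax-counterexample}, we obtain distinct non-invertible colax structures on $h$, so both conclusions of Theorem~\ref{comma} fail.
\end{example}

\end{document}
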